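\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\New}{\kw{new}}
\newcommand{\letin}[2]{\kw{let}\;#1\Leftarrow #2\;\kw{in}\;}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\raw}[1]{\llceil #1\rrceil}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\bools}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ret}{\mathit{ret}}
\newcommand{\new}{\mathit{new}}
\newcommand{\out}{\mathit{out}}
\newcommand{\Pt}{\mathrm{Pt}}

\begin{document}

\title{Ordinary Logical Relations for Name Generation with Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

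\begin{abstract}
The usual allocation monad for the $\nu$-calculus does not survive the
passage from sets to domains. Benton, Hofmann and Nigam showed that a
language with name generation and recursion nevertheless has an adequate
direct-style model validating the basic equations for fresh names. Their
construction uses functors valued in proof-relevant setoids.

We give a short proof of this result from a state monad over a counter and
one ordinary Kripke logical relation. The relation is admissible by the
pigeonhole principle. It does not have to be transitive, because a single
quotient of the hom-sets turns it into equality. The same model validates
the private name equation, for which Benton, Hofmann and Nigam introduced a
second category. We also show that this second category is not cartesian
closed, contrary to what was claimed.
\end{abstract}

\maketitle

\section*{Introduction}

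A higher-order program that generates a name may discard it, reveal it, or
hide it inside a function. The $\nu$-calculus of Pitts and Stark \cite{PS93}
isolates these phenomena, and three of its equations are customary tests for
a denotational model:
\[
\begin{array}{ll}
(\letin{x}{\New}e)=e\quad\mbox{for $x$ not free in $e$} & \mbox{(Drop)}\\[2pt]
(\letin{x}{\New}\letin{y}{\New}e)=(\letin{y}{\New}\letin{x}{\New}e)
  & \mbox{(Swap)}\\[2pt]
(\letin{n}{\New}\kw{fun}\,x.\,x=n)=(\kw{fun}\,x.\,\kw{false}) & \mbox{(Priv)}.
\end{array}
\]
In the absence of recursion, Stark's functor categories validate the first
two and his parametric functors validate all three \cite{Sta94}. The
analogous allocation monad on nominal domains lacks suprema of some chains,
by an example of Pitts \cite[p.~86]{Shi04}, and Shinwell and Pitts
\cite{SP05} therefore interpreted computations using continuations.

Benton, Hofmann and Nigam \cite{BHN18} proved that continuations can be
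avoided. They construct a cartesian closed category with a direct-style
allocation monad and a well-behaved fixpoint operator, which is adequate for
observational equivalence and validates (Drop) and (Swap). To do so they
develop setoids over predomains, whose equality proofs themselves form
predomains, and then setoid-valued functors on finite sets and injections.
The monad is defined using minimal pullbacks, and a realizability relation
connects the result to a concrete semantics. For (Priv) they start again
with a parametric variant of these functors.

This paper obtains such a model, validating all three equations, directly
from the concrete semantics. Call two computations related if both diverge,
or if their results are related under \emph{some} partial matching of the
names they have generated. This existential quantifier is commonly held to
obstruct both admissibility and transitivity \cite{BHN14}. Here both
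obstacles are easily removed. Along an ascending chain of terminating runs
the number of generated names is constant, so there are finitely many
matchings, and one of them works infinitely often. This gives admissibility.
As for transitivity, nothing in the construction of function spaces, monad
or fixpoints needs it. We therefore build these first, and identify related
morphisms afterwards. Every operation on morphisms is itself a morphism, so
one short lemma shows that they all respect the identification. No proof
objects, renaming actions, pullbacks or realizability relations are needed,
and the monad laws are inherited from the state monad.

The logical relation is not new. It is that of Pitts and Stark \cite{PS93},
read in a state monad. Its closest relative is the relation of Benton,
Kennedy, Beringer and Hofmann \cite{BKBH07} for dynamically allocated
references. In the form recalled in \cite{BHN14}, that relation is closed
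under suprema and a variant of transitivity at every computation type; our
definition involves no closure, and we take one only when forming the final
hom-sets. Categories of domains with Kripke relations appear in the work of
O'Hearn and Riecke \cite{OR95}, and liftings of monads to relations in that
of Goubault-Larrecq, Lasota and Nowak \cite{GLN08}. That finite unions of
admissible relations are admissible is a classical fact about Scott
induction. Our contribution is to see that this fact and a final quotient
are all that the problem requires. Other approaches to generativity use
step-indexing over an operational semantics \cite{TB11}, nominal games
\cite{Tze09} or, for the total calculus, quasi-Borel spaces \cite{SSSW21}.

Section~\ref{sec:lang} recalls the language and states the theorem.
Sections~\ref{sec:kripke} and~\ref{sec:monad} equip predomains and the state
monad with relations, and Section~\ref{sec:quot} takes the quotient.
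Adequacy is proved in Section~\ref{sec:obs} and the equations in
Section~\ref{sec:eqs}. Section~\ref{sec:param}, which is independent of the
rest, concerns a further assertion of \cite{BHN18}, that parametric functors
with transitive relations form a cartesian closed category. We give a
counterexample to it.

\section{Syntax and Semantics}\label{sec:lang}

The language is the call-by-value calculus of \cite{BHN18}, with types,
values and computations
\begin{align*}
\tau &::= \kw{int}\mid\kw{bool}\mid\kw{name}\mid\tau\to\tau'\\
v &::= x\mid b\mid i\mid \kw{rec}\,f\,x=e\mid v+v'\mid v=v'\\
e &::= v\mid\New\mid\letin{x}{e}e'\mid v\,v'\mid
       \kw{if}\;v\;\kw{then}\;e\;\kw{else}\;e'.
\end{align*}
It is simply typed in the usual way. The computation $\New$ has type
$\kw{name}$, addition applies to integers, and the equality test applies to
two integers or two names. We write $\kw{fun}\,x.\,e$ for $\kw{rec}\,f\,x=e$
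with $f$ unused.

A \emph{predomain} is a poset with suprema of ascending $\omega$-chains, and
sets are regarded as discrete predomains. A relation on a predomain is
\emph{admissible} if it is closed under suprema of ascending chains of
pairs. We write $Y(f)=\sup_i f^i(\bot)$ for the least fixpoint. For a
predomain $X$ let
\[
CX=\nats\to(\nats\times X)_\bot ,
\]
ordered pointwise. The natural number is a counter holding the next unused
name. Put
\[
\ret(a)(m)=(m,a),\qquad \new(m)=(m+1,m),
\]
\[
(c\star k)(m)=\begin{cases}\bot&\mbox{if }c(m)=\bot,\\
k(a)(n)&\mbox{if }c(m)=(n,a).\end{cases}
\]
This is the partial state monad \cite{Mog91}: $\ret$ and $\star$ are
continuous and satisfy
\begin{equation}\label{eq:monad}
\ret(a)\star k=k(a),\qquad c\star\ret=c,\qquad
(c\star k)\star l=c\star(\lambda a.\,k(a)\star l).
\end{equation}

The \emph{concrete semantics} interprets $\kw{int}$, $\kw{bool}$ and
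$\kw{name}$ as $\ints$, $\bools$ and $\nats$, function types by
$\raw{\tau\to\tau'}=\raw\tau\to C\raw{\tau'}$, and typing contexts by
products.\footnote{We place the lifting in $C$ as in
\cite[Section~7]{BHN18}, where observational equivalence is defined.} A
value denotes a continuous function $\raw\Gamma\to\raw\tau$, and a
computation one of type $\raw\Gamma\to C\raw\tau$. Variables, constants, $+$
and $=$ have their evident meanings, and a value used as a computation is
composed with $\ret$. The other clauses are
\begin{align*}
\raw{\kw{rec}\,f\,x=e}\eta
  &=Y(\lambda\varphi.\lambda a.\,\raw e\eta[f\mapsto\varphi,x\mapsto a])\\
\raw{\New}\eta&=\new\\
\raw{\letin{x}{e}e'}\eta&=\raw e\eta\star\lambda a.\,\raw{e'}\eta[x\mapsto a]\\
\raw{v\,v'}\eta&=(\raw v\eta)(\raw{v'}\eta)\\
\raw{\kw{if}\;v\;\kw{then}\;e\;\kw{else}\;e'}\eta
  &=\mbox{if }\raw v\eta\mbox{ then }\raw e\eta\mbox{ else }\raw{e'}\eta .
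\end{align*}

\begin{defi}
Let $\out:C\bools\to\bools_\bot$ send $c$ to $\bot$ if $c(0)=\bot$ and to
$b$ if $c(0)=(n,b)$. Elements $d,d'\in\raw\tau$ are \emph{observationally
equivalent} if $\out(\raw o(d))=\out(\raw o(d'))$ for every closed value
$o:\tau\to\kw{bool}$. Terms $\Gamma\vdash e,e':\tau$ are \emph{contextually
equivalent} if $\out\raw{K[e]}=\out\raw{K[e']}$ for every closed boolean
program context $K$ with a hole of that typing.
\end{defi}

The first notion is that of \cite{BHN18}, and the second is its version for
open terms. We can now state the result. It gathers what is established for
setoid-valued functors in \cite[Sections~5--8]{BHN18} and adds (Priv).

\begin{thm}\label{thm:main}
There are a cartesian closed category $\M$, a strong monad $T$ on $\M$, and
a monadic interpretation $\sem{\cdot}$ of the language, with
$\sem{\tau\to\tau'}=\sem\tau\Rightarrow T\sem{\tau'}$, having the following
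properties.
\begin{enumerate}
\item \emph{Direct style.} Each object $A$ has an underlying predomain
$|A|$, and morphisms are equivalence classes of continuous functions. We
have $|TA|=C|A|$ and $|\sem\tau|=\raw\tau$, and $\sem e$ is the class of
$\raw e$.
\item \emph{Recursion.} There is a class of pointed objects, containing
every $TA$ and closed under finite products and $A\Rightarrow(-)$. Each
pointed $D$ has a fixpoint operator $Y:(D\Rightarrow D)\to D$. These
operators interpret $\kw{rec}$ and satisfy the laws Fixpoint, Dinaturality,
Power, Diagonal, Uniformity and Amalgamation of Theorem~\ref{thm:fix}.
\item \emph{Adequacy.} Elements of $\raw\tau$ representing the same morphism
$1\to\sem\tau$ are observationally equivalent. Terms with $\sem e=\sem{e'}$
are contextually equivalent.
\item \emph{Equations.} All well-typed instances of \textup{(Drop)},
\textup{(Swap)} and \textup{(Priv)} hold as equalities of morphisms.
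\end{enumerate}
\end{thm}

\section{Kripke Predomains}\label{sec:kripke}

\subsection{Worlds}
A \emph{world} $w=(L,R,\beta)$ consists of finite sets $L,R\subseteq\nats$,
its \emph{sides}, and a partial bijection $\beta\subseteq L\times R$, whose
elements are its \emph{links}. The sides hold names generated in two runs.
Linked names correspond to each other, and the remaining ones are private.

If $w$ and $u$ have disjoint left sides and disjoint right sides, their
componentwise union is a world $w\oplus u$. We write $w\le w_1$ when
$w_1=w\oplus u$ for some $u$. This is a partial order whose least element is
the empty world $\zero$. Note that a private name of $w$ stays private in
every $w_1\ge w$.

\begin{defi}
A \emph{Kripke predomain} $A$ is a predomain $|A|$ with an admissible
relation $A_w\subseteq|A|\times|A|$ for each world $w$, such that
$A_w\subseteq A_{w_1}$ whenever $w\le w_1$. A \emph{map} $f:A\to B$ is a
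continuous function $|A|\to|B|$ such that $(a,a')\in A_w$ implies
$(f(a),f(a'))\in B_w$, for all $w$. A \emph{point} of $A$ is an element $a$
with $(a,a)\in A_\zero$.
\end{defi}

A point is related to itself at every world, so points amount to maps from
the one-element object $1$ described below. By admissibility, the set
$\Pt(A)$ of points is closed under suprema of chains.

\subsection{Base types and cartesian closure}
We make $1$, $\ints$ and $\bools$ into Kripke predomains by taking equality
at every world. The object $N$ of names has $|N|=\nats$ and
$N_{(L,R,\beta)}=\beta$. Products are formed componentwise. The function
space $A\Rightarrow B$ consists of all continuous functions $|A|\to|B|$,
with
\[
(f,f')\in(A\Rightarrow B)_w\iff
\forall w_1\ge w.\ \forall(a,a')\in A_{w_1}.\ (f(a),f'(a'))\in B_{w_1}.
\]
These relations grow with $w$, and are admissible because suprema of
functions are pointwise. Since $\zero$ is least, the points of
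$A\Rightarrow B$ are exactly the maps $A\to B$.

\begin{prop}\label{prop:ccc}
Kripke predomains and maps form a cartesian closed category, with the
projections, pairing, evaluation and currying of predomains.
\end{prop}
\begin{proof}
Finite products are clear. Evaluation is a map, as one sees by taking
$w_1=w$. Let $f:G\times A\to B$ be a map and $(g,g')\in G_w$. If $w_1\ge w$
and $(a,a')\in A_{w_1}$, then $(g,g')\in G_{w_1}$ and so
$(f(g,a),f(g',a'))\in B_{w_1}$. Thus the currying of $f$ is a map. The
required equations hold because they hold for predomains.
\end{proof}

It follows that \emph{a function defined by a simply typed $\lambda$-term
from maps and points is a map}. We will use this freely.

\begin{defi}
A Kripke predomain $D$ is \emph{pointed} if $|D|$ has a least element $\bot$
and $\bot$ is a point.
\end{defi}

Pointed objects are evidently closed under finite products and under
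$A\Rightarrow(-)$.

\begin{lem}\label{lem:Y}
If $D$ is pointed, the least fixpoint operator is a map
$Y:(D\Rightarrow D)\to D$.
\end{lem}
\begin{proof}
If $(f,f')\in(D\Rightarrow D)_w$ then $(f^i(\bot),f'^i(\bot))\in D_w$ for
all $i$, by induction. Now use admissibility of $D_w$.
\end{proof}

\section{Dynamic Allocation Monad}\label{sec:monad}

\subsection{Definition of the monad}
Write $[m,n)$ for $\{m,\dots,n-1\}$. A pair of counters $(m,m')$ is
\emph{fresh} for the world $(L,R,\beta)$ if $L\subseteq[0,m)$ and
$R\subseteq[0,m')$.

\begin{defi}\label{def:T}
For a Kripke predomain $A$, put $|TA|=C|A|$. Let $(c,c')\in(TA)_w$ if, for
every $(m,m')$ fresh for $w$, either
\begin{enumerate}
\item[(i)] $c(m)=\bot$ and $c'(m')=\bot$; or
\item[(ii)] $c(m)=(n,a)$ and $c'(m')=(n',a')$, where $n\ge m$, $n'\ge m'$,
and $(a,a')\in A_{w\oplus u}$ for some world $u$ with sides $[m,n)$ and
$[m',n')$.
\end{enumerate}
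\end{defi}

We call $u$ a \emph{witness}. Freshness ensures that $w\oplus u$ is defined,
and $(n,n')$ is then fresh for $w\oplus u$. The next lemma does the work for
which proof objects are used in \cite{BHN18}.

\begin{lem}\label{lem:adm}
$TA$ is a pointed Kripke predomain.
\end{lem}
\begin{proof}
Let $w\le w_1$. Counters fresh for $w_1$ are fresh for $w$, and a witness
$u$ for them at $w$ also serves at $w_1$, since $w\oplus u\le w_1\oplus u$.
Hence $(TA)_w\subseteq(TA)_{w_1}$. The least element is a point by (i).

For admissibility, let $(c_i,c_i')_i$ be a chain in $(TA)_w$ with supremum
$(c,c')$, and fix $(m,m')$ fresh for $w$. If (i) holds for every $i$, it
holds for $(c,c')$. Otherwise (ii) holds from some index on. As $\nats$ is
discrete, from that index on we have
\[
c_i(m)=(n,a_i)\quad\mbox{and}\quad c_i'(m')=(n',a_i')
\]
with $n$ and $n'$ independent of $i$. Only finitely many worlds have sides
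$[m,n)$ and $[m',n')$. One of them, $u$, therefore satisfies
$(a_i,a_i')\in A_{w\oplus u}$ for infinitely many $i$. These pairs form a
cofinal subchain, so $(\sup_i a_i,\sup_i a_i')\in A_{w\oplus u}$ by
admissibility. Thus (ii) holds for $(c,c')$ with witness $u$.
\end{proof}

\begin{prop}\label{prop:monad}
The functions $\ret:A\to TA$ and
${\star}:TA\times(A\Rightarrow TB)\to TB$ are maps, and $\new$ is a point of
$TN$. Hence, by \eqref{eq:monad}, $T$ is a strong monad.
\end{prop}
\begin{proof}
For $\ret$ the witness is $\zero$. For $\new$ at counters $(m,m')$ it is
$(\{m\},\{m'\},\{(m,m')\})$.

Let $(c,c')\in(TA)_w$ and $(k,k')\in(A\Rightarrow TB)_w$, and let $(m,m')$
be fresh for $w$. If (i) holds for $(c,c')$, it holds for
$(c\star k,c'\star k')$. Otherwise take $n,n',a,a',u$ as in (ii). Then
$(k(a),k'(a'))\in(TB)_{w\oplus u}$, and we apply this at the fresh counters
$(n,n')$. Either $k(a)(n)$ and $k'(a')(n')$ are both $\bot$, or they are
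$(p,b)$ and $(p',b')$ with $p\ge n$, $p'\ge n'$ and
$(b,b')\in B_{w\oplus u\oplus u_1}$, where $u_1$ has sides $[n,p)$ and
$[n',p')$. In the latter case $u\oplus u_1$ has sides $[m,p)$ and $[m',p')$
and is the required witness.
\end{proof}

\subsection{Comparison with setoid-valued functors}
Pitts's counterexample concerns the computations $t_k$ that generate $k$
names and return the set of them, sets being ordered by inclusion. If unused
names are quotiented away before computations are ordered, then
$t_0\le t_1\le\cdots$ is a chain without an upper bound. In $CX$ the $t_k$
are incomparable, because they leave different counters. The monad of
\cite{BHN18} escapes the example in the same way. It then needs one witness
that is valid along a whole chain, and obtains it by making witnesses part
of the data and requiring all constructions to be continuous in them.
Lemma~\ref{lem:adm} shows that, for partial bijections, such a witness
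exists anyway on a cofinal subchain.

\section{The Quotient Category}\label{sec:quot}

We now turn relatedness into equality. The objects and their relations stay
as they are.

\begin{defi}
For a Kripke predomain $A$, let $\approx$ be the least admissible
equivalence relation on $\Pt(A)$ that contains every pair of points lying in
$A_\zero$.
\end{defi}

It exists, being the intersection of all such relations.

\begin{lem}\label{lem:cong}
If $f:A_1\times\dots\times A_r\to B$ is a map and $a_j\approx a_j'$ for each
$j$, then $f(a_1,\dots,a_r)\approx f(a_1',\dots,a_r')$.
\end{lem}
\begin{proof}
By transitivity we may change one argument at a time. Fixing the other
arguments at points leaves a map $g:A_j\to B$. The relation
$g(a)\approx g(a')$ on $\Pt(A_j)$ is an equivalence relation. It is
admissible because $g$ is continuous, and it contains the pairs related at
$\zero$ because $g$ is a map. So it contains $\approx$.
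\end{proof}

Let $\M$ have Kripke predomains as objects, and hom-sets
\[
\M(A,B)=\Pt(A\Rightarrow B)/{\approx}.
\]

\begin{prop}\label{prop:M}
$\M$ is a cartesian closed category with strong monad $T$, and taking
classes of maps preserves this structure.
\end{prop}
\begin{proof}
Composition, pairing and currying are $\lambda$-definable, so they are maps
\begin{align*}
(B\Rightarrow G)\times(A\Rightarrow B)&\to(A\Rightarrow G),\\
(G\Rightarrow A)\times(G\Rightarrow B)&\to(G\Rightarrow A\times B),\\
(G\times A\Rightarrow B)&\to(G\Rightarrow(A\Rightarrow B)).
\end{align*}
By Lemma~\ref{lem:cong} they are well defined on classes. The axioms of a
cartesian closed category and the laws \eqref{eq:monad} are equations built
from these operations, identities, projections, the maps into $1$,
evaluation, $\ret$ and $\star$. They hold for representatives, and hence for
classes.
\end{proof}

The following laws, which come from Simpson and Plotkin \cite{SP00}, are the
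ones proved for setoids in \cite{BHN18}. We read them in the internal
$\lambda$-calculus of $\M$. Thus $f,g,h,s,t$ may depend on parameters, and
the hypotheses, like the conclusions, are equalities in $\M$.

\begin{thm}\label{thm:fix}
On pointed objects of $\M$, the class of $Y$ satisfies
\[
\begin{array}{rcll}
f(Y(f))&=&Y(f)&\mbox{\textup{(Fixpoint)}}\\
f(Y(g\circ f))&=&Y(f\circ g)&\mbox{\textup{(Dinaturality)}}\\
Y(f^n)&=&Y(f)\quad\mbox{for }n\ge1&\mbox{\textup{(Power)}}\\
Y(\lambda x.f(x,x))&=&Y(\lambda x.Y(\lambda y.f(x,y)))
  &\mbox{\textup{(Diagonal)}}\\
f(Y(g))&=&Y(h)\quad\mbox{if }f(\bot)=\bot\mbox{ and }f\circ g=h\circ f
  &\mbox{\textup{(Uniformity)}}\\
\Delta(Y(s))&=&Y(t)\quad\mbox{if }\Delta\circ s=t\circ\Delta
  &\mbox{\textup{(Amalgamation)}}
\end{array}
\]
where $\Delta:D\to D^n$ is the diagonal.
\end{thm}
\begin{proof}
The first four are standard identities for least fixpoints of continuous
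functions, so they already hold for representatives. For Uniformity, choose
representatives of $f,g,h$, writing the parameter $\gamma$ as a subscript,
and put
\[
p_i=\lambda\gamma.\,f_\gamma(g_\gamma^i(\bot)),\qquad
q_i=\lambda\gamma.\,h_\gamma^i(\bot).
\]
By induction on $i$, the hypotheses give $f(g^i(\bot))=h^i(\bot)$ in $\M$,
that is, $p_i\approx q_i$. Both sequences are ascending chains of maps, with
suprema $\lambda\gamma.f_\gamma(Y(g_\gamma))$ and
$\lambda\gamma.Y(h_\gamma)$. Since $\approx$ is admissible, these have the
same class. Amalgamation is Uniformity with $f=\Delta$.
\end{proof}

\section{Fundamental Lemma and Observational Equivalence}\label{sec:obs}

Interpret $\kw{int}$, $\kw{bool}$ and $\kw{name}$ by the Kripke predomains
$\ints$, $\bools$ and $N$, function types by
$\sem{\tau\to\tau'}=\sem\tau\Rightarrow T\sem{\tau'}$, and typing contexts
by products. Then $|\sem\tau|=\raw\tau$, by induction on $\tau$.

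\begin{lem}[Fundamental lemma]\label{lem:fund}
The concrete denotation of a well-typed value is a map
$\sem\Gamma\to\sem\tau$, and that of a well-typed computation is a map
$\sem\Gamma\to T\sem\tau$.
\end{lem}
\begin{proof}
The clauses of Section~\ref{sec:lang} define each denotation by a
$\lambda$-term from a few primitives, so it is enough to check those.
Constants, addition, integer equality and the conditional
$\bools\times A\times A\to A$ preserve the relations because related
integers and booleans are equal. Name equality is a map $N\times N\to\bools$:
if $(a,a')$ and $(b,b')$ belong to one partial bijection, then $a=b$ exactly
when $a'=b'$. Proposition~\ref{prop:monad} covers $\ret$, $\star$ and
$\new$. Finally, $Y$ is used at objects $\sem\tau\Rightarrow T\sem{\tau'}$,
which are pointed, so Lemma~\ref{lem:Y} applies.
\end{proof}

We define $\sem e$ to be the class of $\raw e$. By
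Proposition~\ref{prop:M}, this is the usual compositional interpretation of
the language in $\M$ by means of $T$ and $Y$. Parts (1) and (2) of
Theorem~\ref{thm:main} are now established, and the next result is part (3).

\begin{thm}[Observational equivalence]\label{thm:obs}
If $d,d'\in\raw\tau$ represent the same morphism $1\to\sem\tau$, they are
observationally equivalent. If $\sem e=\sem{e'}$, then $e$ and $e'$ are
contextually equivalent.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:cong}, the isomorphism $(1\Rightarrow A)\cong A$
identifies $\M(1,A)$ with $\Pt(A)/{\approx}$. Consider the equivalence
relation $\out(c)=\out(c')$ on $\Pt(T\bools)$. It is admissible because
$\out$ is continuous. It contains the pairs related at $\zero$, by
Definition~\ref{def:T} at counters $(0,0)$. Hence $c\approx c'$ implies
$\out(c)=\out(c')$.

If $o:\tau\to\kw{bool}$ is a closed value, then $\raw o$ is a map
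$\sem\tau\to T\bools$ by Lemma~\ref{lem:fund}. So $d\approx d'$ gives
$\raw o(d)\approx\raw o(d')$, proving the first claim. If $\sem e=\sem{e'}$,
then $\sem{K[e]}=\sem{K[e']}$ by compositionality. That is,
$\raw{K[e]}\approx\raw{K[e']}$, proving the second.
\end{proof}

\section{Direct-Style Proofs}\label{sec:eqs}

It remains to validate the equations. In each case we relate two points
$c,c'$ of some $TA$ at $\zero$, by running them from arbitrary counters
$(m,m')$ and naming a witness. This shows $c\approx c'$.

\subsection{Drop equation}
Let $c=\new\star\lambda a.\ret()$ and $c'=\ret()$ in $T1$. Then
$c(m)=(m+1,())$ and $c'(m')=(m',())$, and $(\{m\},\emptyset,\emptyset)$ is a
witness. Given $\Gamma\vdash e:\tau$, the map
\[
T1\to(\sem\Gamma\Rightarrow T\sem\tau),\qquad
d\mapsto\lambda\eta.\;d\star\lambda z.\,\raw e\eta
\]
sends $c$ and $c'$ to the concrete denotations of the two sides of (Drop),
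by \eqref{eq:monad}. These are therefore equal in $\M$, by
Lemma~\ref{lem:cong}.

\subsection{Swap equation}
In $T(N\times N)$ let
\[
c=\new\star\lambda a.\,\new\star\lambda b.\,\ret(a,b),\qquad
c'=\new\star\lambda b.\,\new\star\lambda a.\,\ret(a,b).
\]
Then $c(m)=(m+2,(m,m+1))$ and $c'(m')=(m'+2,(m'+1,m'))$. The witness links
$m$ to $m'+1$ and $m+1$ to $m'$. As before, (Swap) follows by applying the
map
\[
d\mapsto\lambda\eta.\;d\star\lambda(a,b).\,\raw e\eta[x\mapsto a,y\mapsto b].
\]

\subsection{Private name equation}
Let $c,c'$ be the concrete denotations of the two sides of (Priv), which are
points of $T(N\Rightarrow T\bools)$. Then
\[
c(m)=(m+1,\ \lambda a.\,\ret(a=m)),\qquad
c'(m')=(m',\ \lambda a.\,\ret(\kw{false})).
\]
Take $u=(\{m\},\emptyset,\emptyset)$. If $w_1\ge u$ and $(a,a')\in N_{w_1}$,
then $a\ne m$, because $m$ is still private in $w_1$. The two functions thus
send $a$ and $a'$ to $\ret(\kw{false})$, which is a point and so is related
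to itself at $w_1$. Hence $u$ is a witness. This completes the proof of
Theorem~\ref{thm:main}.\qed

\subsection{Commuting computations}
One reason for preferring direct style is that continuations can invalidate
the reordering of independent computations \cite{BHN14}. Although
Theorem~\ref{thm:main} does not require it, (Swap) extends in $\M$ to
arbitrary computations.

\begin{prop}
The monad $T$ on $\M$ is commutative. That is, the following maps
$TA\times TB\to T(A\times B)$ have the same class:
\[
\ell(c,d)=c\star\lambda a.\,d\star\lambda b.\,\ret(a,b),\qquad
r(c,d)=d\star\lambda b.\,c\star\lambda a.\,\ret(a,b).
\]
\end{prop}
\begin{proof}
We relate $\ell$ and $r$ at $\zero$. Let $(c,c')\in(TA)_w$ and
$(d,d')\in(TB)_w$, and let $(m,m')$ be fresh for $w$. Freshness constrains
the two counters independently. So $c$ and $c'$ either diverge at all fresh
counters or converge at all of them, and likewise for $d$ and $d'$. If
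either pair diverges, then $\ell(c,d)(m)$ and $r(c',d')(m')$ are both
$\bot$. Otherwise write
\[
c(m)=(n,a),\quad d(n)=(p,b),\quad d'(m')=(n',b'),\quad c'(n')=(p',a').
\]
Take a witness $u$ for $(c,c')$ at counters $(m,n')$ and a witness $u_1$ for
$(d,d')$ at $(n,m')$. Then $u\oplus u_1$ is defined and has sides $[m,p)$
and $[m',p')$. By monotonicity, $(a,b)$ and $(a',b')$ are related at
$w\oplus u\oplus u_1$.
\end{proof}

\section{Transitivity and Parametric Functors}\label{sec:param}

Equality in $\M$ is transitive, but we have not asked that the relations
$A_w$ compose. The parametric setoid-valued functors of
\cite[Section~9]{BHN18} do carry such a requirement. Theorem~9.10 there
asserts that they form a cartesian closed category, with a proof sketch that
treats transitivity for the monad only. We show that function spaces can
fail to exist.

Recall the definition. A span $S:X\leftrightarrow X'$ of injections between
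finite sets of names determines a partial bijection, and we write
$x\mathrel{S}x'$ for its links. A parametric functor $A$ has a predomain
$AX$ for each $X$, an action of injections, and a set of proofs $AS(a,a')$
for each span $S$ and all $a\in AX$, $a'\in AX'$. Write $a\sim_S a'$ if this
set is inhabited. There must be continuous operations on proofs witnessing
the following:
\begin{itemize}
\item reflexivity and the functor laws at identity spans, symmetry, and
invariance under isomorphism of spans;
\item stability under \emph{parametric squares} $S\to S_1$, which are pairs
of injections sending links to links and unlinked names to unlinked names;
\item transitivity: $a\sim_S a'\sim_{S'}a''$ implies $a\sim_{S;S'}a''$,
where $S;S'$ is the composite span.
\end{itemize}
Morphisms are families of continuous functions with a continuous action on
proofs over each span. Two are identified when there is a continuous choice
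of proofs relating their values at identity spans. Finite products are
pointwise.

\begin{prop}
The category of parametric setoid-valued functors is not cartesian closed.
\end{prop}
\begin{proof}
We use four objects with discrete predomains, at most one proof in each
proof set, and injections acting by renaming. Let $B$ be the booleans,
related by equality. Let $NX=X$, with $\sim_S$ given by the links of $S$.
Let $PX=X\cup\{*\}$, where $*$ is never linked, and let $QX=X\times X$, with
\begin{align*}
y\sim_S y'\mbox{ in }P&\iff
  y\mathrel Sy',\mbox{ or $y$ and $y'$ are both unlinked;}\\
(x,y)\sim_S(x',y')\mbox{ in }Q&\iff
  (x\mathrel Sx'\mbox{ and }y\mathrel Sy'),
  \mbox{ or $x$ and $x'$ are both unlinked.}
\end{align*}
Only transitivity for $P$ and $Q$ needs comment. If both steps use the first
alternative, so does their composite. If either step uses the second, the
two end elements (their first coordinates, for $Q$) are unlinked in the
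composite span.

Let $h:(N\times P)\times Q\to B$ test whether its two arguments are the same
pair. To see that $h$ is a morphism, let $(x,y)\sim_S(x',y')$ in $N\times P$
and $(x_1,y_1)\sim_S(x_1',y_1')$ in $Q$. If $x_1$ and $x_1'$ are unlinked,
both tests fail, as $x\mathrel Sx'$. Otherwise $x_1\mathrel Sx_1'$ and
$y_1\mathrel Sy_1'$. Then $x=x_1$ iff $x'=x_1'$, and $y=y_1$ iff $y'=y_1'$,
so the tests agree.

Suppose that an exponential $E=B^Q$ exists. Let $H:N\times P\to E$ be the
transpose of $h$, and $F:1\to E$ the transpose of the constant
$\kw{false}$. The assignment $x\mapsto(x,*)$ is a morphism $N\to N\times P$,
and $h((x,*),-)$ is constantly false. By uniqueness of transposes,
$H(x,*)\sim_{\mathit{id}}F$.

Now work over $X=X'=\{0,1\}$. Let $S$ link only $0$ to $0$, and let $Z$ be
the span with no links. Since $(0,1)\sim_S(0,*)$ in $N\times P$, and the
element of $1$ is related to itself over every span,
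\[
H(0,1)\ \sim_S\ H(0,*)\ \sim_{\mathit{id}}\ F\ \sim_Z\ F .
\]
Transitivity in $E$ gives $H(0,1)\sim_Z F$. Also $(0,1)\sim_Z(0,1)$ in $Q$.
Applying the evaluation morphism to these two related pairs yields
$\kw{true}=h((0,1),(0,1))=\kw{false}$, a contradiction.
\end{proof}

This does not affect the first model of \cite{BHN18}. The equation (Priv),
which motivated the second, holds by Theorem~\ref{thm:main}.

\section{Discussion}

An adequate direct-style model of name generation with recursion can be
built on the counter semantics itself. Beyond the routine clauses of a
Kripke logical relation, the proof has two steps: the pigeonhole argument of
Lemma~\ref{lem:adm} and the congruence property of Lemma~\ref{lem:cong}.
Minimality of $\approx$ is used only in that lemma and in
Theorem~\ref{thm:obs}. Proving an equation came down, in each of our
examples, to writing out a partial bijection.

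The category $\M$ is different from the category of setoid-valued functors.
We have not compared their full equational theories, and we make no claim of
full abstraction. Our argument also depends on there being finitely many
ways to extend a world by given sets of new names. When worlds carry
arbitrary heap invariants, as in \cite{BHN14}, this finiteness is lost, and
nothing here weakens the case for proof relevance in that setting.

\end{document}
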